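\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Lifetime and Reversal of the Self-Trapped Magnetization of a Spinor
Condensate in a Magnetic Field Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and for how long, the magnetization of $N$ spin-1 atoms in
one spatial mode is self-trapped in a magnetic field gradient. In mean-field
theory at zero bias we give a necessary and sufficient condition for every
initial state. It contains the two known thresholds and shows that trapped
states have measure zero. For the many-body Hamiltonian with ferromagnetic
interaction we prove that the spectra coupled by the magnetization interlace,
with gaps of at least $\epsilon/(2N+3)$ for every $N$ and every coupling,
where $\epsilon$ is the spin-flip energy. Consequently no state stays
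magnetized beyond a time of order $N/\epsilon$, and this order is attained.
The bound fails for polar interaction. For both interactions we prove that an
oscillating self-trapped condensate loses its magnetization in a time of order
$\sqrt N$ and regains part of it, with alternating sign, at multiples of a
time of order $N$. The times, widths and heights of these echoes are found in
closed form.
\end{abstract}

\maketitle

\section{Introduction}

Optical trapping \cite{SK} made the spin of a Bose condensate a dynamical
variable, and coherent spin mixing has since become a standard test of
many-body theory \cite{Law,Chang,WZhang}. A uniform field conserves the
magnetization $m$, whereas a field gradient couples the Zeeman states $+1$ and
$-1$ with an energy $\epsilon$ \cite{HoYip}. Zhang, Yang and Zhang \cite{ZYZ}
integrated the resulting mean-field equations and found a transition from
Josephson oscillation of $m$ to self-trapping, as in a double well
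\cite{Smerzi}. For one initial state they located it at $\epsilon/|c|=3/2$ for
polar and $1/2$ for ferromagnetic interaction, $c$ being the spin interaction
energy. They left the quantum dynamics open. In a double well, trapping can
survive quantization for a time exponential in the atom number $N$ \cite{BES},
so it is natural to ask whether the same happens here.

The gradient term is equivalent to a quadratic Zeeman term along a transverse
axis, and much is known about that model. Its mean-field motion is given by
elliptic functions \cite{WZhang,Yukawa}. Its spectrum has been studied through
a rotor mapping \cite{Barnett}, semiclassical quantization and the Bethe
ansatz \cite{Lamacraft}, and excited-state phase transitions \cite{Feldmann}.
A transverse linear field produces chaos in simulations \cite{Rautenberg}.
Diffusion of the spin direction was obtained in a linearized theory \cite{Yi}.
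The work closest to ours is that of Sandoval-Santana \textit{et al.}
\cite{Sandoval}. They found decoherence and recurrences in a ferromagnetic
condensate by numerical diagonalization, and gave heuristic formulas for the
limits of weak and strong interaction. We know of no proved long-time result
at general coupling, and of no bound that covers all many-body states.

In this paper we obtain both. The main result is an explicit separation of the
many-body levels, Eq.~(\ref{interlace}). It limits the lifetime of the
magnetization in every state of a ferromagnetic gas, Eq.~(\ref{life}). We also
extend the thresholds of Ref.~\cite{ZYZ} to all initial states,
Eq.~(\ref{crit}), which is a short step from the known mean-field solutions.
We then derive the large-$N$ evolution of the trapped states up to times of
order $N$, for either sign of $c$, in Eq.~(\ref{echo}). The analogy with the
double well turns out to hold only on a set of measure zero, and only for
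times short compared with $\sqrt N$.

\section{The effective Hamiltonian and its spectrum}

We take as given the single-mode Hamiltonian of Ref.~\cite{ZYZ}. With
$\hbar=1$, $\epsilon>0$ and $c=Nc_2$ it is $\hat H=\hat H_0-p\hat F_z$, where
\begin{equation}
\hat H_0=\frac cN\hat{\mathbf F}^2
-\epsilon(\hat a_1^\dagger\hat a_{-1}+\hat a_{-1}^\dagger\hat a_1)
+\epsilon\hat a_0^\dagger\hat a_0 .
\end{equation}
The many-body magnetization is $m_N(t)=\langle\hat F_z\rangle_t/N$.

Let $\hat b_+,\hat b_0,\hat b_-$ annihilate atoms with $F_y=1,0,-1$. Then
$\hat b_0=(\hat a_1+\hat a_{-1})/\sqrt2$, and
\begin{equation}
\hat H_0=\frac cN\hat{\mathbf F}^2+\epsilon(N-2\hat n),\qquad
\hat n=\hat b_0^\dagger\hat b_0 .
\label{H0}
\end{equation}
Thus $\hat H_0$ conserves $\hat F_y$. We write $V_M$ for the sector
$\hat F_y=M$. Its dimension is $D_M=\lfloor(N-|M|)/2\rfloor+1$, and its levels
are $E_0^M\le E_1^M\le\cdots$. A rotation by $\pi$ about any axis in the $xz$
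plane shows that $E_j^{-M}=E_j^M$. With a suitable choice of phases,
\begin{equation}
\hat W=\hat F_z+i\hat F_x
=\sqrt2(\hat b_+^\dagger\hat b_0+\hat b_0^\dagger\hat b_-).
\end{equation}
This operator raises $M$ by one. At $p=0$ the frequencies in $m_N(t)$ are
therefore differences between levels of adjacent sectors, and we now bound
these from below.

A basis of $V_M$ is formed by the total-spin states $|N,S,M\rangle$ with
$S=N,N-2,\ldots$ and $S\ge|M|$. On them \cite{DeSarlo}
\begin{align}
\hat b_0|N,S,M\rangle&=\sqrt{A_-}\,|N-1,S-1,M\rangle\notag\\
&\quad+\sqrt{A_+}\,|N-1,S+1,M\rangle,\notag\\
A_-&=\frac{(S^2-M^2)(N+S+1)}{(2S-1)(2S+1)},\notag\\
A_+&=\frac{[(S+1)^2-M^2](N-S)}{(2S+1)(2S+3)} .
\end{align}
Label the basis by $\sigma=S+\frac12$, and put $R=N+\frac32$ and
$R_s=\sqrt{R^2-s^2}$. The matrix of $\hat n$ is tridiagonal. Its diagonal
element $A_-+A_+$ depends on $M$ only through a term
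$-RM^2/[2(\sigma^2-1)]$. Its element between $\sigma=s-1$ and $\sigma=s+1$ is
\begin{equation}
\frac{R_s\sqrt{[s^2-(M+\frac12)^2][s^2-(M-\frac12)^2]}}{4s\sqrt{s^2-1}} .
\label{off}
\end{equation}

Fix $0\le M<N$ and let $\mu=M+\frac12$. Let $Q$ be the matrix of $\hat n$ in
$V_M$, restricted to $\sigma\ge\mu+1$, minus its matrix in $V_{M+1}$. Define
$u=\sqrt{s^2-(\mu-1)^2}$ and $v=\sqrt{s^2-(\mu+1)^2}$. Since $u^2-v^2=4\mu$,
\begin{equation}
Q_{\sigma\sigma}=\frac{\mu R}{\sigma^2-1},\qquad
Q_{s-1,s+1}=\frac{\mu R_s\gamma_s}{2s\sqrt{s^2-1}},
\label{Q}
\end{equation}
where $\gamma_s=2\sqrt{s^2-\mu^2}/(u+v)$.

We show that $Q$ is positive by sharing each off-diagonal term unequally
between its two sites, as in proofs of the discrete Hardy inequality. Put
\begin{gather}
g_\sigma=\frac1{\sigma^2-\mu^2},\notag\\
\alpha_\sigma=\frac1{\sigma+1}+g_\sigma,\qquad
\beta_\sigma=\frac1{\sigma-1}-g_\sigma .
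\end{gather}
Both weights are positive, because $\sigma^2-\mu^2\ge\sigma+\mu$. We have
$u^2+v^2=2(s^2-\mu^2-1)$ and $u^2v^2=1/(g_{s-1}g_{s+1})$. Together with
$4uv\le(u+v)^2\le2(u^2+v^2)$ these give
\begin{equation}
\gamma_s^2-1=\frac{4(u+v)^2+16\mu^2}{(u+v)^4}\le(s^2-1)g_{s-1}g_{s+1}.
\end{equation}
On the other hand $g_{s-1}-g_{s+1}=4s\,g_{s-1}g_{s+1}$, so
\begin{equation}
s^2\alpha_{s-1}\beta_{s+1}=1+3s^2g_{s-1}g_{s+1}\ge\gamma_s^2 .
\label{share}
\end{equation}
For a real vector $\psi_\sigma=\sqrt\sigma\,h_\sigma$, Eq.~(\ref{Q}) yields
\begin{align}
\frac2\mu\langle\psi,Q\psi\rangle
&=\sum_\sigma R(\alpha_\sigma+\beta_\sigma)h_\sigma^2\notag\\
&\quad+\sum_s\frac{2\gamma_sR_s}{s}h_{s-1}h_{s+1}.
\end{align}
By Eq.~(\ref{share}), each term of the second sum is at least
$-R_s(\alpha_{s-1}h_{s-1}^2+\beta_{s+1}h_{s+1}^2)$. The coefficient of
$h_\sigma^2$ is then at least
$(R-R_{\sigma+1})\alpha_\sigma+(R-R_{\sigma-1})\beta_\sigma$. This also holds
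at the two end sites, where a negative contribution is absent. Using
$R-R_s\ge s^2/2R$ we obtain
\begin{equation}
\frac2\mu\langle\psi,Q\psi\rangle
\ge\sum_\sigma\frac{2\sigma+4\sigma g_\sigma}{2R}h_\sigma^2
\ge\frac{\|\psi\|^2}R .
\end{equation}

The matrix of $\hat H_0$ in $V_{M+1}$ equals its restricted matrix in $V_M$
plus $2\epsilon Q$. By the min-max principle, restriction cannot lower the
$j$th eigenvalue. Hence, for every $c$,
\begin{equation}
E_j^{M+1}\ge E_j^M+\delta_M,\qquad
\delta_M=\epsilon\,\frac{2M+1}{2N+3}.
\label{order}
\end{equation}

It remains to keep $E_j^{M+1}$ below $E_{j+1}^M$, and here the sign of $c$
matters. Let $c<0$ and $\lambda=2\epsilon N/|c|$, so that
$\hat H_0=\epsilon N+(c/N)(\hat{\mathbf F}^2+\lambda\hat n)$. We use the rotor
picture of Ref.~\cite{Barnett}. An $N$-atom state is a homogeneous polynomial
of degree $N$ in the three Cartesian creation operators. It is determined by
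the values of that polynomial on the unit sphere, with angles
$(\vartheta,\phi)$ about the $y$ axis. There $\hat{\mathbf F}^2=-\nabla^2$ and
$\hat n=N\cos^2\vartheta-\sin\vartheta\cos\vartheta\,\partial_\vartheta$. On
functions proportional to $e^{iM\phi}$, the operator
$\hat{\mathbf F}^2+\lambda\hat n$ becomes
\begin{equation}
-\frac1\varpi\partial_\vartheta\,\varpi\,\partial_\vartheta
+\frac{M^2}{\sin^2\vartheta}+\lambda N\cos^2\vartheta ,
\label{SL}
\end{equation}
a Sturm--Liouville operator with weight
$\varpi=\sin\vartheta\exp(-\frac\lambda2\cos^2\vartheta)$.

Let $P\in\{0,1\}$ be the parity of $N-M$. The functions in $V_M$ are
$e^{iM\phi}\sin^M\vartheta\cos^P\vartheta$ times a polynomial in
$\cos^2\vartheta$ of degree less than $D_M$. They have fewer than $D_M$ zeros
in $0<\vartheta<\pi/2$. By Sturm's oscillation theorem, the $D_M$ physical
eigenfunctions are therefore the $D_M$ lowest regular eigenfunctions of
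(\ref{SL}) with parity $P$.

Replacing $M$ by $M+2$ keeps $P$ and increases the potential, so it raises
each eigenvalue of (\ref{SL}). Since $c<0$ reverses the order of the levels
and $D_{M+2}=D_M-1$, this means $E_j^{M+2}\le E_{j+1}^M$. The inequality
extends to $c=0$ by continuity. Combining it with Eq.~(\ref{order}) for $M$
and for $M+1$ proves the following.

\textit{For $c\le0$, every $N$ and $0\le M<N$,}
\begin{equation}
E_j^M+\delta_M\le E_j^{M+1}\le E_{j+1}^M-\delta_{M+1},
\label{interlace}
\end{equation}
\textit{each inequality holding whenever the levels in it exist. In
particular, any two levels of adjacent sectors differ by at least
$\delta_0=\epsilon/(2N+3)$.}

As $c\to-\infty$, Eq.~(\ref{Q}) at $S=N$ gives
$E_0^{M+1}-E_0^M\to2\epsilon(2M+1)/(2N-1)$. So $\delta_M$ is optimal up to a
factor $2+O(1/N)$.

\section{The semiclassical model}

In this section $p=0$ and $c\ne0$. The mean-field state is a unit spinor
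$\zeta=(b_+,b_0,b_-)$ with spin $\mathbf f$. We write $n=|b_0|^2$ and
\begin{equation}
w=f_z+if_x=\sqrt2(b_+^*b_0+b_0^*b_-)=|w|e^{i\varphi},
\end{equation}
so that $m=\operatorname{Re}w$. The equation of motion is
$i\dot\zeta=\partial e/\partial\zeta^*$. It conserves $\ell=f_y$ and the
energy per atom $e=c|\mathbf f|^2+\epsilon(1-2n)$.

The interaction rotates $\zeta$ about $\mathbf f$ and does not change
$\mathbf f$. Therefore $\dot w=2\sqrt2\,i\epsilon(b_+^*b_0-b_0^*b_-)$, and
\begin{equation}
|w|^2\dot\varphi=\operatorname{Im}(w^*\dot w)=4\epsilon n\ell .
\label{prec}
\end{equation}
Suppose $\ell\ne0$. Then $|b_+|\ne|b_-|$, so $w=0$ forces $b_0=0$, a condition
that the motion preserves. Otherwise $0<|w|^2\le4n$ and
$|\dot\varphi|\ge\epsilon|\ell|$. Thus $m$ either vanishes identically or
changes sign in every time interval longer than $\pi/(\epsilon|\ell|)$.

Suppose $\ell=0$. A rotation about $y$ makes $b_+=b_-$, and this too is
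preserved. Then $w=re^{i\varphi_0}$, with $r$ real and $\varphi_0$ constant.
The pair $(b_0,\sqrt2b_+)$ evolves with the two-level Hamiltonian
$2cr\tau_1-\epsilon\tau_3$, where the $\tau_i$ are Pauli matrices and
$r=\langle\tau_1\rangle$. This is the double-well problem of
Ref.~\cite{Smerzi}. From $\dot r=2\epsilon\langle\tau_2\rangle$ and
$e=cr^2-\epsilon\langle\tau_3\rangle$ we get
\begin{equation}
\dot r^2=4[\epsilon^2(1-r^2)-(cr^2-e)^2].
\end{equation}
The right side equals $4(\epsilon^2-e^2)$ at $r=0$. For $|e|<\epsilon$ the
solution is a cn function, which changes sign. For $|e|=\epsilon$ it is a sech
function or zero. For $|e|>\epsilon$ we may take $r>0$, and
\begin{align}
r&=r_+\operatorname{dn}\bigl(2|c|r_+(t-t_0)\bigr),\notag\\
r_\pm^2&=\frac{2ce-\epsilon^2\pm\epsilon\sqrt{\epsilon^2+4c^2-4ce}}{2c^2},
\label{dn}
\end{align}
with modulus $(1-r_-^2/r_+^2)^{1/2}$. This settles the mean-field question.

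\textit{A spinor is self-trapped, in the sense that $\inf_{t\ge0}|m(t)|>0$, if
and only if}
\begin{equation}
f_y=0,\qquad m(0)\ne0,\qquad|e|>\epsilon .
\label{crit}
\end{equation}

At $\ell=0$ the largest value of $|e|$ is $|c|+\epsilon^2/4|c|$ when
$\epsilon<2|c|$, and $\epsilon$ otherwise. Trapped spinors thus exist exactly
for $\epsilon<2|c|$.

The imbalanced state of Ref.~\cite{ZYZ} is
$(a_1,a_0,a_{-1})=(0,e^{i\theta_0},e^{i\theta_{-1}})/\sqrt2$. It has
\begin{equation}
e=\frac{3c}4+\frac\epsilon2,\qquad
f_y=\frac{\sin(\theta_{-1}-\theta_0)}{\sqrt2}.
\label{ZYZstate}
\end{equation}
For equal phases, Eq.~(\ref{crit}) gives the thresholds $3c/2$ and $|c|/2$.
Any phase difference other than a multiple of $\pi$ destroys the trapping.

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals for the
modulus in Eq.~(\ref{dn}), and let a bar denote the average over a period. A
trapped orbit has
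\begin{equation}
T=\frac{\mathsf K}{|c|r_+},\quad
\bar w=\frac{\pi r_+}{2\mathsf K}e^{i\varphi_0},\quad
\bar m=\operatorname{Re}\bar w .
\end{equation}
By Eq.~(\ref{prec}), nearby orbits precess at the mean rate $\kappa\ell$ to
first order in $\ell$. Since $2\epsilon n=cr^2+\epsilon-e$,
\begin{equation}
\kappa(e)=\overline{4\epsilon n/r^2}
=2c+\frac{2(\epsilon-e)\,\mathsf E}{r_-^2\,\mathsf K}\ \ge\epsilon .
\label{kappa}
\end{equation}

The function $\kappa$ also governs the many-body levels. Fix a trapped spinor
of energy $e_0$ that is not stationary, so that $r_-<r_+$. The level set
$\{e=e_0,\ \ell=0\}$ in $\mathbb{CP}^2$ is one torus, obtained by rotating the
orbit about $y$. It is regular, because the rotation changes $\varphi$ while
the motion, which has no fixed point on it, does not.

The operators $\hat H_0/N$ and $\hat F_y/N$ are commuting Berezin--Toeplitz
operators with principal symbols $e$ and $\ell$. We use the Bohr--Sommerfeld
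theorem for such operators \cite{Charles}. It states that, in a fixed
neighborhood of a regular value with connected level set, the joint
eigenvalues for large $N$ are simple and are the points
$G_N(\mathbf k/N)+O(N^{-\infty})$ with $\mathbf k\in\mathbb Z^2$. Here
$G_N\sim G_0+G_1/N+\cdots$ together with all derivatives, and $G_0$ expresses
the symbols in action variables.

As actions we take $\ell$ and the action $I$ of the cycle on which $\varphi$
does not wind. Since $M$ is an exact integer, it can serve as the second
label. The levels are then
\begin{equation}
E_{\nu M}=Ne_N(\nu/N,M/N)+O(N^{-\infty}),
\label{BS}
\end{equation}
where $e_N=e(I,\ell)+O(1/N)$ with all derivatives. On the chosen torus
$\partial_Ie=\omega=2\pi/T$. The derivative $\partial_\ell e$ is the mean of
$\dot\varphi$, so $\partial_\ell^2e=\kappa$ at $\ell=0$.

The rotation by $\pi$ about $\mathbf f$ fixes the cycle and reverses $\ell$.
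Hence $e(I,\ell)$ is even in $\ell$, and $E_{\nu M}-E_{\nu,-M}=O(|M|/N)$. In a
small neighborhood this is less than the level spacing, which is close to
$\omega$. The sectors $\pm M$ have the same spectrum, so the difference is
zero and $e_N$ may be taken even in $\ell$.

Define $\Omega^\pm=\pm(E_{\nu,M\pm1}-E_{\nu M})$ and
$\varrho=(1+|E_{\nu M}-Ne_0|+|M|)/N$. Taylor expansion of Eq.~(\ref{BS}) now
gives
\begin{gather}
\Omega^\pm=\frac{M\pm\frac12}N\left[\kappa\Bigl(\frac{E_{\nu M}}N\Bigr)
+O\Bigl(\frac1N+\frac{M^2}{N^2}\Bigr)\right],\label{Om}\\
\Omega^+-\Omega^-=\frac{\kappa(e_0)+O(\varrho)}N .\label{dOm}
\end{gather}

\section{Results and discussion}

We begin with an arbitrary many-body state and $c\le0$. In a joint eigenbasis
of $\hat H_0$ and $\hat F_y$, define
$X_{ab}=(F_z)_{ab}/[i(E_a-E_b)]$ between adjacent sectors, and $X_{ab}=0$
otherwise. By Eq.~(\ref{interlace}) every denominator has modulus at least
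$\delta_0$, and $i[\hat H_0,\hat X]=\hat F_z$.

A theorem of Sz.-Nagy \cite{Bhatia} concerns integrable functions $J$ with
$\int J(t)e^{i\Omega t}dt=1/(i\Omega)$ for all $|\Omega|\ge\delta_0$. It
states that the infimum of $\int|J|\,dt$ over them is $\pi/(2\delta_0)$. For
any such function
$\hat X=\int J(t)e^{i\hat H_0t}\hat F_ze^{-i\hat H_0t}dt$, and so
$\|\hat X\|\le\pi N/(2\delta_0)$. Under the full Hamiltonian,
\begin{equation}
\frac d{dt}\langle\hat X\rangle
=Nm_N-ip\langle[\hat F_z,\hat X]\rangle .
\end{equation}
The last term is at most $2N|p|\,\|\hat X\|$ in modulus. Integrating over time
gives the lifetime bound.

\textit{For $c\le0$, every $N$, every $p$, every initial state and every
$\tau>0$,}
\begin{equation}
\left|\frac1\tau\int_0^\tau m_N\,dt\right|
\le\frac{\pi(2N+3)}\epsilon\left(\frac1\tau+N|p|\right).
\label{life}
\end{equation}

Without bias, no state can therefore keep $m_N\ge m_0>0$ for longer than
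$\pi(2N+3)/(\epsilon m_0)$, however strong the interaction. A permanent
magnetization of order one requires a bias of at least order $\epsilon/N^2$.

Both scales are attained throughout the trapping range $\epsilon<2|c|$, as the
trial state of Horsch and von der Linden \cite{Horsch} shows. Put
$d=1-\epsilon/2|c|$. By Eq.~(\ref{order}) the ground state $\Phi_0$ of
$\hat H_0$ lies in $V_0$. A product state has
$\langle\hat{\mathbf F}^2\rangle\ge N^2|\mathbf f|^2$, so
$E_0^0\le-N(|c|+\epsilon^2/4|c|)$. With $\hat n\le N$, Eq.~(\ref{H0}) then
gives
\begin{equation}
\|\hat F_z\Phi_0\|^2
=\tfrac12\langle\Phi_0,\hat{\mathbf F}^2\Phi_0\rangle\ge\tfrac12d^2N^2 .
\end{equation}
The state $\Phi_1=\hat F_z\Phi_0/\|\hat F_z\Phi_0\|$ lies in
$V_1\oplus V_{-1}$. Its mean excitation energy is
\begin{equation}
\Gamma=\frac{\langle\Phi_0,[\hat F_z,[\hat H_0,\hat F_z]]\Phi_0\rangle}
{2\|\hat F_z\Phi_0\|^2}\le\frac{4\epsilon}{d^2N},
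\end{equation}
because the double commutator equals
$4\epsilon(\hat a_1^\dagger\hat a_{-1}+\hat a_{-1}^\dagger\hat a_1)$.

Start from $(\Phi_0+\Phi_1)/\sqrt2$ at $p=0$. Using $\cos y\ge1-y$ for
$y\ge0$, we find for $0\le t\le1/\Gamma$
\begin{align}
m_N(t)&=\frac{\|\hat F_z\Phi_0\|}N
\langle\Phi_1,\cos[(\hat H_0-E_0^0)t]\Phi_1\rangle\notag\\
&\ge\frac d{\sqrt2}(1-\Gamma t).
\end{align}
This state stays magnetized for a time of order $N/\epsilon$. Used as a trial
state for $p>0$, it shows that the ground state of $\hat H$ has
$m_N\ge d/\sqrt2-2\epsilon/(d^2N^2p)$.

Next we show that the restriction on the sign of $c$ is necessary. We use
$\hat{\mathbf F}^2=N(N+1)-\hat\Theta^\dagger\hat\Theta$, with
$\hat\Theta=\hat b_0^2-2\hat b_+\hat b_-$. The sector $V_{N-1}$ has a single
level. The sector $V_{N-2}$ is spanned by the Fock states $|N-2,2,0\rangle$
and $|N-1,0,1\rangle$, on which $\hat\Theta$ has amplitudes $\sqrt2$ and
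$-2\sqrt{N-1}$. In this sector
\begin{equation}
\det(\hat H_0-E_0^{N-1})=4\epsilon\left[\frac{(2N-3)c}N-\epsilon\right].
\end{equation}
For every $N\ge2$ the polar gas thus has a level crossing at
$\epsilon=(2-3/N)c$. The eigenvector in $V_{N-2}$ has a nonzero $S=N$
component, since the element (\ref{off}) does not vanish. So $\hat W$ connects
the two degenerate states, and a superposition of them is stationary with a
small but nonzero $m_N$. This violates Eq.~(\ref{life}) at $p=0$.

Such crossings are exceptional. The resultant of the characteristic
polynomials of $\hat H_0/\epsilon$ in $V_M$ and $V_{M+1}$ is a polynomial in
$c/\epsilon$, and it is nonzero at $c=0$. For each $N$, and all but finitely
many positive $c/\epsilon$, the infinite-time average of $m_N$ at $p=0$
therefore vanishes in every state.

Finally we turn to a condensate prepared in a trapped spinor $\zeta$, with
$p=0$ and either sign of $c$. We assume that $\zeta$ is not stationary and
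take $\Psi=\zeta^{\otimes N}$. To remove the fast oscillation we average over
one mean-field period,
\begin{equation}
\bar m_N(t)=\frac1T\int_t^{t+T}m_N(t')\,dt' .
\end{equation}
Mean-field theory predicts the constant $\bar m$. In terms of the initial
values of $n$ and $r$, define
\begin{equation}
\Delta_\ell^2=1-n,\qquad
\Delta_e^2=\epsilon^2+4c^2r^2-(cr^2+e_0)^2 .
\end{equation}
These are the variances in $\zeta$ of $F_y$ and of $2cr\tau_1-\epsilon\tau_3$,
and both are positive. With $\kappa$ and $\kappa'=d\kappa/de$ taken from
Eq.~(\ref{kappa}) at $e_0$, put
\begin{equation}
t_c=\frac{\sqrt N}{\kappa\Delta_\ell},\quad
t_R=\frac{2\pi N}\kappa,\quad
B=\frac{2\pi\Delta_\ell\Delta_e\kappa'}\kappa .
\label{times}
\end{equation}

\textit{Fix $c$, $\epsilon$, $\zeta$ and $L>0$, and let $k$ be the integer
nearest to $t/t_R$. As $N\to\infty$, uniformly for $0\le t\le LN$,}
\begin{align}
\bar m_N(t)&=\frac{(-1)^k\,\bar m}{\sqrt{1+B^2k^2}}
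\exp\left[-\frac{(t-kt_R)^2}{2t_c^2(1+B^2k^2)}\right]\notag\\
&\quad+o(1).
\label{echo}
\end{align}

The proof has four steps. Throughout, $C$ denotes constants independent of $N$
and $t$.

(i) We find the distribution of the conserved quantities. Write
\begin{equation}
\hat H_0=\hat H_1+\frac cN(\hat{\mathbf F}-N\mathbf f)^2 ,
\end{equation}
with $\mathbf f$ the initial spin. Then $\hat H_1$ is a one-body operator with
mean $Ne_0$ and variance $N\Delta_e^2$ in $\Psi$. Its covariance with
$\hat F_y$ is zero, because $F_y\zeta$ is orthogonal to the two-level subspace
$b_+=b_-$. The remainder gives a vector of norm $O(1)$ when applied to any
product state whose spinor is within $O(N^{-1/2})$ of $\zeta$. In particular,
with $\varrho$ regarded as a function of $\hat H_0$ and $\hat F_y$,
\begin{equation}
\|\hat\varrho\Psi\|=O(N^{-1/2}).
\label{rho}
\end{equation}
For bounded $x_1,x_2$, the operator
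$\exp[i(x_1\hat H_1+x_2\hat F_y)/\sqrt N]$ maps $\Psi$ to a product state of
that kind. By Duhamel's formula, replacing $\hat H_1$ by $\hat H_0$ changes
the resulting vector by $O(N^{-1/2})$. The ordinary central limit theorem then
shows that
\begin{equation}
\xi=\frac{\hat H_0-Ne_0}{\Delta_e\sqrt N},\qquad
\eta=\frac{\hat F_y}{\Delta_\ell\sqrt N}
\end{equation}
converge jointly in distribution to independent standard Gaussian variables.

(ii) We use the mean-field limit \cite{Hepp} for one period only. The
operators $\hat b_i^\dagger\hat b_j/N$ have norm at most one. Their Heisenberg
equations are the quadratic mean-field equations with symmetrized products.
For two such operators $\hat O_1,\hat O_2$ with classical values $o_1,o_2$,
\begin{equation*}
\|(\hat O_1\hat O_2-o_1o_2)\Psi\|\le\sum_{i=1,2}\|(\hat O_i-o_i)\Psi\| .
\end{equation*}
These norms are $O(N^{-1/2})$ initially, and by Gronwall's inequality they
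remain so for $0\le t\le T$. The operator
$\hat A=(NT)^{-1}\int_0^T\hat W(t)\,dt$ therefore satisfies
\begin{equation}
\|(\hat A-\bar w)\Psi\|+\|(\hat A^\dagger-\bar w^*)\Psi\|=O(N^{-1/2}).
\label{eig}
\end{equation}
By its definition, $\bar m_N(t)=\operatorname{Re}\langle\hat A\rangle_t$.

(iii) We show that only transitions at fixed $\nu$ contribute to $\hat A$. Let
$\Pi$ project on the levels (\ref{BS}) with $(\nu/N,M/N)$ in a small fixed
square centered on the torus. Equation (\ref{rho}) gives
$\|(1-\Pi)\Psi\|=O(N^{-1/2})$. Decompose $\Pi\hat A\Pi=\sum_j\hat A_j$, where
$\hat A_j$ takes the level $(\nu,M)$ to $(\nu+j,M+1)$.

For $j\ne0$ the frequency of this transition is
$\Omega=j\omega+O(|j|\varrho+j^2/N)$, and $|\Omega|\ge|j|\omega/2$ if the
square is small. Since $\|[\hat H_0,[\hat H_0,\hat W]]\|\le CN$, the matrix
element of $\hat W/N$ is at most $C/j^2$. Because $\omega T=2\pi$, the time
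average multiplies it by a factor
\begin{equation}
\left|\frac{e^{i\Omega T}-1}{\Omega T}\right|
\le C\left(\varrho+\frac{|j|}N\right).
\end{equation}
Each $\hat A_j$ is a weighted shift, and $\hat\varrho$ is conserved. So for
all $t$
\begin{equation}
\sum_{j\ne0}\|\hat A_j\Psi(t)\|
\le C\|\hat\varrho\Psi\|+\frac{C\ln N}N=O(N^{-1/2}),
\end{equation}
and the same holds for the adjoints. We may thus replace $\hat A$ by
$\hat A_0$ both in $\langle\hat A\rangle_t$ and in Eq.~(\ref{eig}).

The evolution of $\hat A_0$ can be written in two ways,
\begin{equation}
e^{i\hat H_0t}\hat A_0e^{-i\hat H_0t}
=\hat A_0e^{i\hat\Omega^+t}=e^{i\hat\Omega^-t}\hat A_0 .
\end{equation}
Applying Eq.~(\ref{eig}) to each form, we obtain, for both signs and uniformly
for all $t$,
\begin{align}
\langle\hat A\rangle_t&=\bar w\chi^\pm(t)+O(N^{-1/2}),\notag\\
\chi^\pm(t)&=\langle\Pi\Psi,e^{i\hat\Omega^\pm t}\Pi\Psi\rangle .
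\label{chi}
\end{align}

(iv) We evaluate $\chi^-$ at $t=kt_R+yt_c\le LN$. Equations (\ref{dOm}) and
(\ref{rho}) give $\chi^+=e^{i\kappa t/N}\chi^-+O(N^{-1/2})$. Equation
(\ref{chi}) gives $\chi^+=\chi^-+O(N^{-1/2})$, since $\bar w\ne0$. The angle
$\kappa t/N-2\pi k=y/(\Delta_\ell\sqrt N)$ lies in $[-\pi,\pi]$, so the two
relations imply
\begin{equation}
|\chi^-(t)|\le C/|y| .
\label{between}
\end{equation}
For bounded $y$, $\xi$ and $\eta$, Eq.~(\ref{Om}) gives
\begin{equation}
\Omega^-t=2\pi k(M-\tfrac12)+\eta(y+Bk\xi)+O(N^{-1/2}).
\end{equation}
The first term contributes the factor $(-1)^k$. By step (i), the exponential
of the second has the limiting average
\begin{equation}
\mathbb E\,e^{i\eta(y+Bk\xi)}
=\frac{e^{-y^2/[2(1+B^2k^2)]}}{\sqrt{1+B^2k^2}} .
\end{equation}
The convergence is uniform for bounded $y$, and only finitely many $k$ occur.
For large $|y|$ both this Gaussian and, by Eq.~(\ref{between}), $\chi^-$ are
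uniformly small. With Eq.~(\ref{chi}) this proves Eq.~(\ref{echo}).

Equation (\ref{chi}) also controls later times. In the square
$|\Omega^+|\ge\epsilon|M+\frac12|/2N$, and $M/\sqrt N$ has a continuous
limiting distribution. The average of $e^{i\Omega^+t}$ over $[0,\tau]$ has
modulus at most $\min\{1,2/(\tau|\Omega^+|)\}$. Hence the average of $m_N$
over $[0,\tau]$ tends to zero as $N\to\infty$ whenever
$\tau/\sqrt N\to\infty$, for polar as well as ferromagnetic interaction.

The mechanism is simple. Trapping needs $f_y=0$ exactly, but a condensate has
fluctuations of $f_y$ of order $N^{-1/2}$. Its components precess about $y$ at
different rates, so the magnetization reverses without tunneling through any
barrier. The integer spacing of $M$ brings the components back into phase, as
in one-axis twisting \cite{Kitagawa}. The dependence of $\kappa$ on the
fluctuating energy, measured by $B$, makes the rephasing incomplete.

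As an example take the state of Eq.~(\ref{ZYZstate}) with equal phases. It has
$r^2=\Delta_\ell^2=3/4$ and $\Delta_e^2=3(c-\epsilon)^2/4$. Equation
(\ref{echo}) covers its whole trapping range, except for $\epsilon=c$, where
the spinor is stationary. For $\epsilon\ll|c|$ we have $\bar n\simeq1/2$ and
$\kappa\simeq2\epsilon c/e$, which give
\begin{equation}
t_c\simeq\frac{\sqrt{3N}}{4\epsilon},\qquad
t_R\simeq\frac{3\pi N}{4\epsilon},\qquad|B|\simeq2\pi .
\end{equation}
The magnetization starts at $-1/2$, collapses, and returns at $t_R$ with the
opposite sign and the height $\frac12(1+4\pi^2)^{-1/2}\approx0.08$.

\section{Conclusion}

Self-trapping in a field gradient differs from self-trapping in a double well
because the unbiased Hamiltonian has a continuous symmetry. In mean-field
theory it occurs exactly under the conditions (\ref{crit}). In a ferromagnetic
gas the level separation (\ref{interlace}) limits its duration to order
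$N/\epsilon$ in every many-body state, while in a polar gas exceptional level
crossings rule out such a bound. For both interactions an oscillating trapped
condensate follows Eq.~(\ref{echo}), whose reversed echoes have no counterpart
on its mean-field orbit.

All results concern the single-mode Hamiltonian without atom loss. The echo
formula does not cover stationary spinors or the threshold itself, and we have
not treated the beats found at finite bias in Ref.~\cite{ZYZ}. By
Eq.~(\ref{H0}), the results apply equally to the transverse magnetization of a
spin-1 condensate with a positive quadratic Zeeman shift, in the frame
rotating at the Larmor frequency.

\end{document}
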